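# Directly observed hidden Markov models on the line need not be conditionally ergodic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rebeschini and van Handel conjectured that if a stationary nearest-neighbour Markov chain on $\{0,1\}^{\mathbb Z}$ forgets its initial condition, and every coordinate is observed through a binary symmetric channel, then the nonlinear filter forgets it too. We construct a chain which forgets and whose filter does not, for an interval of noise levels. This chain has more than one invariant measure. If finite-range interactions are allowed, we obtain a counterexample which converges to a unique invariant measure, uniformly in its initial condition. The obstruction is not a symmetry of the observations: the signal carries information in from spatial infinity and re-encrypts it faster than the observer can read it.

## 1. Introduction

A nonlinear filter is of use over long horizons only if it forgets how it was started. Following Blackwell (1957) and Kunita (1971), it was long believed that the filter inherits this property from an ergodic signal. That is not always so, but when the observations are finite-dimensional the exceptions are well understood (van Handel 2009; Tong and van Handel 2014).

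For models with infinitely many observed coordinates, Rebeschini and van Handel (2015) found a new obstruction, caused by a symmetry of the observations. They conjectured that inheritance is restored when every coordinate is observed directly. We show that it is not, even for binary signals on $\mathbb Z$.

### 1.1. Conditional ergodicity and perfect sampling

Let $(X_k,Y_k)_{k\in\mathbb Z}$ be a stationary hidden Markov model. Put $\mathcal F^X_n=\sigma(X_k;k\le n)$ and $\mathcal F^Y=\sigma(Y_k;k\le 0)$. The signal is *stable* if, for every measurable set $A$,
$$\mathbf P(X_0\in A\mid X_{-n})\to\mathbf P(X_0\in A)\quad\text{in }L^1. \tag{1.1}$$
The filter is *stable* if the conditional probabilities of $\{X_0\in A\}$ given $Y_{-n+1},\dots,Y_0$, with and without $X_{-n}$, merge in $L^1$. By the Markov property and martingale convergence, this means
$$\mathbf P(X_0\in A\mid \mathcal F^Y\vee\mathcal F^X_{-n})\to\mathbf P(X_0\in A\mid\mathcal F^Y)\quad\text{in }L^1. \tag{1.2}$$
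Property (1.2) follows from *conditional ergodicity*, that is, triviality of $\bigcap_n\mathcal F^X_n$ under the conditional law given $\mathcal F^Y$.

Whiteley and Lee (2016) gave conditional ergodicity an algorithmic meaning. On a finite state space, they used the backward coupling of Propp and Wilson (1996) to sample exactly from $\mathbf P(X_0\in\cdot\mid\mathcal F^Y)$ after reading finitely many observations. They showed that conditional ergodicity is necessary for this to succeed, and that it does succeed for an irreducible aperiodic signal with noisy observations. They asked how far the theory extends beyond finite state spaces. The first thing to know is whether conditional ergodicity itself survives.

### 1.2. Local models and the conjecture

A *local model of range $R$* has a signal $X_k=(X_k^v)_{v\in\mathbb Z}\in\{0,1\}^{\mathbb Z}$. Given the past, the bits $X_k^v$ are independent. The law of $X^v_k$ is a function of $(X_{k-1}^w)_{|w-v|\le R}$, which may depend on $v$ but not on $k$. The observations are
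$$Y_k^v=X_k^v+\xi_k^v \pmod 2,$$
where the $\xi_k^v$ are i.i.d., independent of $X$, and equal to $1$ with probability $p\in(0,\frac12)$. Distinct signal laws give distinct observation laws, so no symmetry is present.

**Conjecture** (Rebeschini and van Handel 2015, Conjecture 4.1). *In a stationary local model of range one, (1.1) implies (1.2).*

Under the additional hypothesis of translation invariance, Rebeschini and van Handel proved this for a modified filter, and they proved its continuous-time analogue.

Our main result, Theorem 3, is a stationary local model of range one which satisfies (1.1) and violates (1.2) for all $p$ in an interval $(p_0,\frac12)$.

Rebeschini and van Handel work under the standing convention that the invariant measure is unique, and the chain of Theorem 3 has other invariant measures. Theorem 4 shows that uniqueness does not rescue the principle. It gives a counterexample of finite range which converges to equilibrium uniformly over all initial conditions. We do not have a single example with both range one and a unique invariant measure.

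### 1.3. The construction and earlier work

Data flow from $v=+\infty$ towards the origin. On the way they undergo infinitely many random delays. These make the signal stable, although they have very little entropy, so an observer who knows the remote past can still predict most of what arrives.

An observer who has only $Y$ sees each item at infinitely many sites. To keep the data from this observer, the signal re-encrypts them continually. It must do so at a positive data rate, with bounded bandwidth, and with one bit of memory per site.

Several ingredients have precedents.

- Mixing by random shifts is the mechanism of Meilijson (1974). Random walk in random scenery also underlies the filtering counterexample of van Handel (2012), which is not a local model.
- Protecting a circuit by refreshed masks is due to Ishai, Sahai and Wagner (2003). Random leakage was treated by Ajtai (2011). Duc, Dziembowski and Faust (2014) reduced noisy leakage to it.
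- Our passage from one level of the code to the next follows the fault-tolerance arguments of Gács (2001) and Aliferis, Gottesman and Preskill (2006).
- Concatenating codes whose rates tend to one appears in Yamasaki and Koashi (2024) and, on a line, in Gidney and Bergamaschi (2025).

No result of these papers is used in the proofs.

Section 2 gives an entropy criterion for instability. Section 3 constructs the encryption scheme. Section 4 shows that binary nearest-neighbour rules can run it. Sections 5 and 6 contain the two counterexamples, and Section 7 discusses their scope.

## 2. Preliminaries

Entropies are in bits, and a *coin* is an independent fair bit. For jointly stationary sequences $Z$ and $W$, with $Z$ finite-valued, write
$$h(Z\mid W)=H(Z_0\mid Z_{<0},W)=\lim_{T\to\infty}T^{-1}H(Z_{[1,T]}\mid W).$$
If $W$ is also finite-valued, this equals $\inf_T H(Z_0\mid Z_{[-T,-1]},W_{[-T,T]})$. It is therefore upper semicontinuous in the joint law.

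The *stream* at site $v$ is $S^v_i=X^v_{i-v}$, $i\in\mathbb Z$. Site $v$ *copies* if $X^v_k=X^{v+1}_{k-1}$, that is, $S^v=S^{v+1}$. If site $v-1$ copies, the three arguments of the rule at $v$ are
$$S^v_{i-2},\qquad S^v_{i-1},\qquad S^{v+1}_i .$$
Site $v$ can thus act as a *transducer*, which computes each output bit from the current input bit and its own last two output bits. In our range-one model, the odd sites $v\ge1$ are transducers and all other sites copy. We put $Z=S^0$, so that $X_k^v=Z_{k+v}$ for $v\le0$.

A *block map* is a shift-commuting map whose output at $i$ depends on the input, and on a sequence of coins, in a window $[i-w,i+w]$. For each transducer we shall exhibit a block map which solves its recursion on the inputs that occur. Such a solution is automatically causal. Indeed, the outputs at $i-w-1$ and $i-w$ involve only indices $\le i$, and the recursion then gives the output at $i$.

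Call a shift-invariant law of all streams and coins *regular* if each $S^v$ is obtained from $S^{v+1}$ in this way, and the coins at sites $<v$ are independent of $(S^u)_{u\ge v}$. By causality, the coins used at time $k$ are then independent of $\mathcal F^X_{k-1}$. So $X$ is a stationary local model with the prescribed rules.

Put $\varepsilon=1-2p$. Let $\tilde S^v$ be the stream $S^v$ with each symbol independently *revealed* with probability $\varepsilon$ and erased otherwise. Replacing the erasures by coins produces $Y$.

**Lemma 1.** *Under a regular law, the filter is not stable if*
$$(1-\varepsilon)\,h(Z\mid \tilde S^1,\tilde S^2,\dots)>\liminf_{v\to\infty}h(Z\mid S^v). \tag{2.1}$$

*Proof.* Write $\alpha>\gamma$ for the two sides of (2.1). Among the observations at sites $v\le0$ and times $k\le0$, all but $Y_0^0$ are noisy copies of coordinates of $Z_{<0}$. The symbol behind $Y^0_0$ is erased with probability $1-\varepsilon$. Hence, for every $m$,
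$$H(Z_0\mid Z_{[-m,-1]},\mathcal F^Y)\ge\alpha. \tag{2.2}$$

For $v\ge n$, the variables $S^v_{\le0}$ are $\mathcal F^X_{-n}$-measurable. By causality, $H(Z_0\mid Z_{<0},S^v_{\le0})=h(Z\mid S^v)$. Thus $H(Z_0\mid Z_{<0},\mathcal F^X_{-n})\le\gamma$, and
$$H(Z_0\mid Z_{[-m,-1]},\mathcal F^Y\vee\mathcal F^X_{-n})\le\gamma+\sum_{i>m}H(Z_{-i}\mid\mathcal F^Y). \tag{2.3}$$
The σ-field $\mathcal F^Y$ contains $i+1$ independent noisy copies of $Z_{-i}$, so the terms of the sum decay exponentially. Fix $m$ so that the sum is less than $\alpha-\gamma$.

The vector $Z_{[-m,0]}$ is part of $X_0$. So (1.2) would make the left side of (2.3) converge to the left side of (2.2) as $n\to\infty$, which is impossible. ∎

## 3. Storing data under leakage

### 3.1. The machine

Put $m_j=2^{j+6}$, $N_0=1$ and $N_{j+1}=m_jN_j$. Let $\Omega=\varprojlim\mathbb Z/N_j\mathbb Z$. Each $x\in\Omega$ has an expansion $\sum_jx_jN_j$ with $0\le x_j<m_j$. Let $\ell(x)$ be its first nonzero digit, with $\ell(0)=0$.

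Fix $\omega\in\Omega$. The machine is a line of *cells*, and cell $n\in\mathbb Z$ has *address* $x=\omega+n$. Each cell holds a data bit and two *tape* bits,
$$\mathbf 1\{\ell(x-u)=1\},\qquad \mathbf 1\{\ell(x-w)=2\}.$$
The integers $u,w$ are called *pointers*. Changing a pointer by one amounts to shifting a tape by one cell. A cell is *active* if both of its tape bits are one.

Suppose that $u-w\equiv N_h\pmod{N_{h+1}}$ for some $h$. Then
$$x\text{ is active}\iff x\equiv u+N_h\pmod{N_{h+1}}. \tag{3.1}$$
To see this, note that if $N_h$ does not divide $x-u$, then $x-u$ and $x-w$ have the same first nonzero digit. If $N_h$ divides $x-u$, both tape bits are one exactly when digit $h$ of $x-u$ equals one.

A *level-$j$ cell* is a run of $N_j$ cells whose first address is divisible by $N_j$. Its *content* is a vector in $V_j$, where
$$V_0=\mathbb F_2,\qquad V_{j+1}=V_j^{\,m_j-1}\big/\{(y,\dots,y):y\in V_j\}.$$
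A level-$(j+1)$ cell consists of level-$j$ cells numbered $0,\dots,m_j-1$. Number $0$ is the *spare*. The contents of the others form the *representative*, and the class of the representative is the content. Note that
$$\dim V_j/N_j=\prod_{i<j}(1-2/m_i)\ge 15/16. \tag{3.2}$$

A *level-$j$ instruction* does nothing, changes one pointer by $\pm N_j$, or applies a gate. A gate is allowed when the pointers are multiples of $N_j$ and (3.1) applies with some $h\ge j$. It acts at every level-$j$ cell whose first address is active. There are three gates:

- RAND replaces the content of the cell by an arbitrary vector.
- SWAP replaces the contents $(y,z)$ of the cell and its right neighbour by $(z,y)$.
- ADD replaces these contents by $(y+z,y)$.

A *trajectory* of a program is any history of contents consistent with it. The initial contents and the outputs of RAND are free, so the trajectories form a vector space. When the machine is run at level $0$, RAND outputs coins. Independent uniform data then remain independent and uniform.

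### 3.2. The program

We *compile* a level-$(j+1)$ instruction into a level-$j$ program. Write $m=m_j$.

A *refresh* performs the following steps in every level-$(j+1)$ cell:

1. RAND at position $0$;
2. ADD at positions $0,\dots,m-2$;
3. SWAP at positions $m-2,\dots,0$;
4. RAND at position $0$.

It adds one arbitrary vector to all entries of the representative, and so leaves the content unchanged.

The compiled instruction consists of a refresh, a middle part, and another refresh. The middle part depends on the instruction.

- For the empty instruction it is empty. For a pointer move it consists of $m$ moves.
- For RAND it applies RAND to each of the $m$ constituent cells.
- For SWAP it exchanges the two neighbouring blocks by $m^2$ adjacent transpositions, each involving one cell from each block.
- For ADD it does the same, but uses ADD in place of SWAP when two cells with the same number meet.

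Each of these level-$j$ gates is addressed by moving the pointers beforehand and moving them back afterwards. To act at position $a$ of every block, add $((a-1)N_j,(a-2)N_j)$ to the pointers. To act at offset $a<2m$ from each active block, add $aN_j$ to both. By (3.1), these moves select the required cells. The compiled instruction has length at most $(m^2+4m)(8m+1)\le10m^3$.

*Stage $j$* is the level-$0$ program obtained by compiling the empty level-$j$ instruction $j$ times. Its gates stay inside level-$j$ cells. Our program is
$$\Pi=\ \dots,\ \text{stage }2,\ \text{stage }1,\ \text{stage }0,$$
with both pointers zero between stages. Its instructions are numbered backwards, as $\dots,3,2,1$.

### 3.3. Leakage

Each instruction divides the cells of its level into *locations*. These are the pairs on which a two-cell gate acts, and the remaining single cells. A trajectory *vanishes* at a location if the cells of that location are zero just before and just after the instruction. A random set $\mathcal L$ of locations, whose elements we call *faults*, is *$\delta$-sparse* if $\mathbf P(\mathcal S\subset\mathcal L)\le\delta^{|\mathcal S|}$ for all finite sets $\mathcal S$.

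The aim of this section is to show that the final data are nearly determined by the initial data, yet nearly independent of what is seen at the faults.

**Theorem 1.** *Consider one level-$J$ cell during stages $J,\dots,0$.*

1. *Given its initial data, its final data lie in a coset of a subspace of dimension at most $N_J/16$.*
2. *Let $\mathcal L$ be $2^{-70}$-sparse, and let $W$ be the space of final data of the trajectories which vanish on $\mathcal L$. Then $\mathbf E\dim W\ge\frac78N_J$.*

Part 2 rests on the following lemma. A *lift* of a level-$(j+1)$ trajectory is a trajectory of the compiled program which has the same level-$(j+1)$ contents between instructions.

**Lemma 2.** *Take a finite level-$(j+1)$ program on finitely many cells, and a $\delta$-sparse set $\mathcal L$ of locations of its compilation. There is a $(100m_j^4\delta)^2$-sparse set $\mathcal L'$ of level-$(j+1)$ locations such that every trajectory vanishing on $\mathcal L'$ has a lift vanishing on $\mathcal L$.*

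*Proof.* Each level-$j$ location lies in exactly one level-$(j+1)$ location, and the latter contains at most $20m_j^4$ of the former. Call two level-$(j+1)$ locations adjacent if they belong to consecutive instructions and share a cell. Each is adjacent to at most four others.

The locations with exactly one fault form a bipartite graph under adjacency. Let $\mathcal L'$ consist of a minimum vertex cover of this graph, together with all locations having at least two faults. By König's theorem, the vertices of the cover lie on distinct edges of a matching. We can therefore assign to each element of $\mathcal L'$ two faults, lying in it or in adjacent locations, in such a way that no fault is assigned twice. A union bound gives the stated sparsity.

Now take a trajectory vanishing on $\mathcal L'$. We lift it one location at a time, with all spares zero between instructions. On $\mathcal L'$ we use the zero lift. At a location without faults, the last refresh lets us prescribe any representatives at both ends.

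At a location with one fault, we claim that there is a lift which vanishes at the fault and for which *each initial and final representative has a zero entry*. There are two cases.

Suppose first that the fault lies in a refresh. It involves at most the spare and one entry, say entry $a$. Let both refreshes add zero, and choose every representative with entry $a$ equal to zero. This is consistent with the middle part, which acts entry by entry.

Suppose instead that the fault lies in the middle part. Choose the initial and final representatives with first entry zero. The refreshes contain no fault, so we may choose the representatives in the middle part freely. The fault involves at most one entry $y_a$ of the first block and one entry of the second.

- For SWAP, RAND or an idle cell, make the entries concerned zero.
- For ADD, the second entry has the value $z_b$ or $y_b+z_b$, and it takes both values only if $a=b$. Choose the representative $y$ with $y_a=0$. Then choose $z$ so that the value concerned is zero.

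This proves the claim.

It remains to check that the pieces agree. Two adjacent locations outside $\mathcal L'$ cannot both contain a fault, so one of them adapts to the other. If a location with one fault is adjacent to an element of $\mathcal L'$, the shared content is zero. A representative of zero which has a zero entry is the zero vector, so the pieces agree in this case too. ∎

*Proof of Theorem 1.* The level-$J$ content is preserved by stages $J,\dots,0$. Part 1 therefore follows from (3.2).

For part 2, let $\Pi_J$ be the empty level-$J$ instruction. For $j<J$, let $\Pi_j$ be the compilation of $\Pi_{j+1}$ followed by one empty level-$j$ instruction. Then $\Pi_0$ consists of stages $J,\dots,0$.

Put $\mathcal L_0=\mathcal L$, and obtain $\mathcal L_{j+1}$ by applying Lemma 2 to the part of $\mathcal L_j$ in the compilation of $\Pi_{j+1}$. Since $100m_j^4\le2^{4j+31}$, induction shows that $\mathcal L_j$ is $2^{-8j-70}$-sparse.

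Let $W_j$ be the space of final contents of the trajectories of $\Pi_j$ which vanish on $\mathcal L_j$. Let $f_j$ be the number of faults in the last instruction of $\Pi_j$. Each such fault imposes $\dim V_j$ linear conditions. By Lemma 2,
$$\dim W_j\ge\dim W_{j+1}-f_j\dim V_j\quad(j<J),\qquad \dim W_J\ge(1-f_J)\dim V_J .$$
As $\mathbf Ef_j\le2^{-8j-70}N_J/N_j$ and $\dim V_j\le N_j$, we get $\mathbf E\dim W_0\ge(15/16-2^{-69})N_J$. ∎

## 4. Computing with one bit per site

Write $[ab\to c]$ for the transducer which outputs $c$ when its last two outputs were $a,b$, and otherwise outputs its input. We use
$$\mathsf W=[01\to1],\quad \mathsf N=[01\to0],\quad \mathsf T=[11\to0],\quad \mathsf F=[00\to1],\quad \mathsf K=[10\to0]$$
and two further transducers. The transducer $\mathsf R$ negates its input after the outputs $10$. The transducer $\mathsf F'$ replaces an input $0$ by a coin after the outputs $00$. In all other cases these two output their input.

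Strings of transducers are applied from left to right. *Throughout this section, outputs are described up to a fixed shift of the whole stream.*

A *pulse train* is a stream whose ones, at positions $r_n$, are isolated. We record it by the word of its spacings $s_n=r_{n+1}-r_n$, with powers denoting repetition.

Fix a large integer $L_0$ not divisible by $3$, and put $G=4L_0+6$. Let $(q_n)_{n\in\mathbb Z}$ be integers whose *gaps* $y_n=q_{n+1}-q_n$ are small compared with $L_0$. Place *particle* $n$ at position $nG+3q_n$. Fill the space from it to the next particle with the word
$$4^{L}3^{m},\qquad L=L_0+3\lfloor y_n/4\rfloor,\quad m=2+(y_n\bmod4). \tag{4.1}$$
This word has the correct length, $G+3y_n$.

Now let $a_n\in\{0,\dots,A-1\}$ be *marks*, and let $d_n$ be integers with $|d_{n+1}-d_n|\le1$. We encode them by
$$q_{2n}=d_n-16(1+a_n),\qquad q_{2n+1}=d_n. \tag{4.2}$$
The stretch from particle $2n-1$ to particle $2n+1$ is *frame* $n$. Its length is within $3$ of $\Lambda=2G$, and $\Lambda$ is not divisible by $3$. The frames and marks can be read locally from the stream.

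Our goal here is to show that transducers can perform an arbitrary local computation on the marks.

**Theorem 2.** *Fix $A$ and take $L_0$ large enough. Let $g$ be any function from two marks and a bit to a mark, and let $D$ be any function from marks to $\{0,1\}$. There is a finite string of transducers, each acting as a block map, which performs the step*
$$a_n\leftarrow g(a_n,a_{n+1},\beta_n),\qquad d_n\leftarrow d_n+D(a_{n+1}), \tag{4.3}$$
*where the $\beta_n$ are coins. Every intermediate stream is a local function of the input and of boundedly many coins attached to each particle.*

The proof passes from spacings to particles (Lemmas 3 and 4), and then from particles to marks (Lemma 5).

**Lemma 3.** *On pulse trains in which the spacings $2$ and $5$ are isolated, the following strings act as shown. In the last two rows the runs are maximal and $L,m\ge2$.*

| String | Spacings present | Effect |
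|---|---|---|
| $\mathsf B=\mathsf{WKN}$ | $3,4,5$ | $45\to54,\quad 35\to44$ |
| $\mathsf C=\mathsf{WFTN}$ | $3,4,5$ | $54\to45,\quad 53\to44$ |
| $\mathsf A=\mathsf{FN}$ | $2,3,4$ | $32\to23,\quad 42\to33$ |
| $\mathsf A$ | $3,4,5$ | $5\to23$ |
| $\mathsf K$ | $2,3,4$, each $2$ followed by a $3$ | $23\to5$ |
| $\mathsf E=\mathsf{WRTKN}$ | $3,4$ | $4^L\to3\,4^{L-2}\,5$ |
| $\mathsf E'=\mathsf{WRTFN}$ | $3,4$ | $3^m\to4\,3^{m-2}\,2$ |

*The string $\mathsf C'=\mathsf{WF'TN}$ acts like $\mathsf C$ on each $5$ independently with probability $1/2$, and otherwise leaves that $5$ alone.*

*Proof.* Three facts follow directly from the recursions. When all spacings are at least $3$, $\mathsf W$ widens each pulse to $\{r_n,r_n+1\}$. On runs of at most three ones, $\mathsf T$ deletes the third one. On runs of at most two ones, $\mathsf N$ keeps only the first.

*The string $\mathsf B$.* After $\mathsf W$, the transducer $\mathsf K$ clears position $r_n+3$. So pulse $n+1$ ends at $\max(r_{n+1},r_n+4)=r_n+4+\mathbf 1\{s_n=5\}$. Up to a shift, the pulse which begins a spacing $5$ moves right by one.

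*The strings $\mathsf C$ and $\mathsf C'$.* After $\mathsf W$, three consecutive zeros occur only in a spacing $5$. The transducer $\mathsf F$ fills the third zero, and $\mathsf F'$ does so according to a coin. The pulse which ends that spacing moves left by one.

*The string $\mathsf A$.* The transducer $\mathsf F$ puts a one at $r_n+3$ whenever $s_n\ge4$. With spacings $2,3,4$, pulse $n+1$ ends at $\min(r_{n+1},r_n+3)=r_n+3-\mathbf 1\{s_n=2\}$. Up to a shift, the pulse which begins a spacing $2$ moves left by one. With spacings $3,4,5$, the output has pulses at all the points $r_n+3$, and also at $r_n+5$ when $s_n=5$.

*The transducer $\mathsf K$.* It deletes each pulse which ends a spacing $2$.

*The strings $\mathsf E$ and $\mathsf E'$.* After $\mathsf W$, the transducer $\mathsf R$ flips each position $r_n+3$. After $\mathsf T$, the ones are at all the points $r_n+4$, and also at $r_n+3$ when $s_n=4$. Up to a shift, this is the original train with pulse $n$ widened to the left when $s_n=4$.

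The run of zeros after pulse $n$ then has length $1$ if $(s_n,s_{n+1})=(3,4)$, length $3$ if $(s_n,s_{n+1})=(4,3)$, and length $2$ otherwise. In the first case $\mathsf K$ cancels the widening of pulse $n+1$. In the second case $\mathsf F$ widens that pulse to the left.

Hence $\mathsf E$ moves left exactly the pulses lying between two $4$'s. Likewise $\mathsf E'$ moves left all pulses except those lying between two $3$'s. ∎

The *reading* of particle $n$ is $z_n=\lfloor y_n/4\rfloor-\beta_n$, where $\beta_n$ is a new coin.

**Lemma 4.** *Let $F:\mathbb Z\to\mathbb Z$ be nondecreasing, and let the gaps lie in a given finite interval. For $L_0$ large enough, a finite string performs the jump $q_n\leftarrow q_n+F(z_n)$ for all $n$ simultaneously.*

*Proof.* We allow words $4^{L_n}3^{m_n}$ with any $L_n,m_n\ge2$, and build three operations on them.

*Lengthening the runs of $3$'s.* The string $\mathsf E$ moves every particle by three. Counting its new $3$ with the preceding word, it turns $4^L3^m$ into $4^{L-2}\,5\,3^{m+1}$. Hence $\mathsf P=\mathsf{EAA}$ sends $(L,m)$ to $(L-3,m+4)$ and, up to a shift, fixes the particles. The string $\mathsf P'=\mathsf{EC'AA}$ does this to each word independently with probability $1/2$, and otherwise leaves the word unchanged.

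*Testing $L$.* Put $\mathsf S_k=\mathsf E\mathsf B^k\mathsf C^{k+1}$. The $5$ created by $\mathsf E$ travels to the left. If $L_n\ge k+2$, it comes back and is absorbed by the following $3$, which restores the word. Otherwise it is absorbed by the last $3$ of the preceding word, which moves particle $n$ left by three.

In both cases $L_n$ is unchanged. Up to a shift, $\mathsf S_k$ therefore adds $\mathbf 1\{L_n\ge k+2\}$ to $q_n$. It changes each $m_n$ by at most one.

*Shortening the runs of $3$'s.* Suppose that all $m_n\le m$, where $m\ge6$, and put $\mathsf Q_m=\mathsf E'\mathsf A^{m-2}\mathsf{KC}$. The $2$ created by $\mathsf E'$ travels to the left. If $m_n<m$, it is absorbed and the word is restored. If $m_n=m$, the word becomes successively
$$4^{L+1}\,2\,3^{m-2},\qquad 4^{L+1}\,5\,3^{m-3},\qquad 4^{L+3}\,3^{m-4}.$$
The particles do not move.

On the possible readings, $F$ is a constant plus a sum of $c$ indicators of half-lines, for some $c$. Apply $\mathsf P'\mathsf P^c$. Now $L_n=L_0-3c+3z_n$ and $m_n\ge4c+2$. Next apply the $c$ strings $\mathsf S_k$ corresponding to these indicators. Finally apply $\mathsf Q_M,\mathsf Q_{M-1},\dots,\mathsf Q_6$ with $M=5c+9$, which restores the form (4.1). ∎

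**Lemma 5.** *Suppose that the gaps $y_n$ with $n$ even lie in one finite interval, and those with $n$ odd lie in another, at distance at least $8$ from the first. Let $f:\mathbb Z\to\mathbb Z$ be arbitrary. A finite sequence of jumps performs $q_n\leftarrow q_n+f(z_n)$ on the particles of a chosen parity and fixes the others.*

*Proof.* The readings of the two parity classes are strictly ordered. So one jump can move the class with the larger gaps to the right by any constant. A large such move reverses the order of the classes. With two jumps we can therefore move either class by any integer constant relative to the other.

Move the chosen class left by $4B$, with $B$ very large. Its gaps now exceed all the others by far, and its readings increase by $B$. Next let it jump by $M_1+M\zeta_n$, where $\zeta_n$ is its reading minus $B$, while the other class stays put. Here $M$ is large, and $M_1$ makes all these jumps nonnegative. The variable $\zeta_n$ is $\lfloor y_n/4\rfloor$ minus a coin, in terms of the original gap $y_n$.

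The gap of a particle in the chosen class is now $y_n+4B-M_1-M\zeta_n$. For $M$ large, its next reading determines $\zeta_n$, and $\zeta_n$ is a nonincreasing function of that reading. So $M_2-M\zeta_n+f(\zeta_n)$ is a nondecreasing function of the reading. It is nonnegative if $M_2$ is large. Let the chosen class make this jump, and then move it by the constant $4B-M_1-M_2$.

If $B$ is chosen after $M,M_1,M_2$, the two classes stay separated until this last move. ∎

*Proof of Theorem 2.* Put $e_n=d_{n+1}-d_n$. A gap $16c+e$ with $|e|\le2$ has a reading in $\{4c-2,4c-1,4c\}$, and this determines $c$. If $e=0$, the reading also determines the coin. We apply Lemma 5 three times.

1. Particle $2n+1$ has gap $-16(1+a_{n+1})+e_n$. It reads $a_{n+1}$ and moves by $16Aa_{n+1}$.
2. Particle $2n$ now has gap $16(1+a_n+Aa_{n+1})$. It reads $a_n$, $a_{n+1}$ and a coin $\beta_n$. It moves by $16(a_n-a_n')+D(a_{n+1})$, where $a_n'=g(a_n,a_{n+1},\beta_n)$.
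3. Particle $2n+1$ now has gap $-16(1+a'_{n+1}+Aa_{n+1})+e_n+D(a_{n+2})$. It reads $a_{n+1}$ and moves by $D(a_{n+1})-16Aa_{n+1}$.

Before each application, the even gaps are at least $15$ and the odd gaps are at most $-14$, so Lemma 5 applies. The result is the encoding (4.2) of the step (4.3).

The jumps used do not depend on $L_0$, and there are finitely many pairs $(g,D)$. So one value of $L_0$ serves for all of them. ∎

## 5. The counterexample

We can now state the main result of the paper.

**Theorem 3.** *There are a stationary local model of range one and a number $p_0<\frac12$ such that the signal is stable and, for every $p\in(p_0,\frac12)$, the filter is not stable.*

We first define the model. The theorem then follows from Propositions 1 and 2 together with Lemma 1.

### 5.1. The model

**Rounds.** Give each cell of Section 3 a second pair of tapes, with its own pointers, and one more bit $D$. We call the second pair of tapes the *clock*. In *round* $r$, the cells execute instruction $r$ of $\Pi$, and also one instruction of a second program which acts on the clock and on $D$. Both instructions are nearest-neighbour rules from a finite list, and each uses at most one coin per cell.

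Store one cell in each mark. Two steps (4.3) then perform a round. The first replaces $a_n$ by $(a_n,a_{n+1},\beta_n)$. The second has access to $a_n,a_{n+1},a_{n+2}$ and two coins. It writes into frame $n$ the new state of the cell which was in frame $n+1$.

We place the transducers of rounds $1,2,\dots$ on successive stretches of the positive sites. The stream passes through round $1$ last.

**Delays.** The second program is a succession of *delays*. A delay with modulus $N=N_h$, $h\ge1$, proceeds as follows.

1. The clock pointers move so as to activate one residue class modulo $N$.
2. Each active cell sets $D$ equal to a coin.
3. For $N$ rounds, each inactive cell copies $D$ from its left neighbour.
4. The clock pointers return to zero.
5. The update $d_n\leftarrow d_n+D(a_{n+1})$ is made, and $D$ is reset to zero.

In all other steps $d_n$ is unchanged.

A delay thus moves each block of $N$ frames by $0$ or $3$, according to a coin. It can change $d_{n+1}-d_n$ only at its *boundaries*. These are the $n$ for which $\omega+n$ lies in one residue class modulo $N$, and we may prescribe that class.

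We use increasing moduli with $\sum1/N\le1/16$. We can then choose the boundaries of different delays to be disjoint, which preserves the condition $|d_{n+1}-d_n|\le1$.

**Groups of delays.** We build the second program backwards, in groups $q=1,2,\dots$ of consecutive delays. Group $1$ ends just before round $1$, in which the clock is idle. Let $U^q$ be the stream leaving group $q$. Once the groups numbered below $q$ are fixed, we know the round at which this stream occurs.

Choose $\ell_q\ge q$, increasing in $q$, such that $(X_0^v)_{|v|\le q}$ is a function of $U^q_{[-\ell_q,\ell_q]}$ and of finitely many coins used after group $q$.

Let $\nu_q$ be the following law of an encoded stream at this round. All the $d_n$ are equal, and the position of the frames is uniform modulo $\Lambda$. The address $\omega$ has Haar distribution, the data are coins, and $D=0$. We call a stream with equal $d_n$ *rigid*.

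The law $\nu_q$ is a factor of the tower of height $\Lambda$ over the product of the odometer on $\Omega$ and a Bernoulli shift. The eigenvalues of that product have orders which are powers of two, and $3\nmid\Lambda$. Hence $\nu_q$ is ergodic under the shift by $3$.

For a unitary operator $\mathcal U$, the operators $((I+\mathcal U)/2)^K$ converge strongly to the projection onto the invariant vectors. We can therefore choose $K_q$, increasing in $q$, with the following property.

> Outside an *exceptional* set of streams, of $\nu_q$-probability at most $1/(q\Lambda)$, shifting the stream by three times a Binomial$(K_q,\frac12)$ variable gives a law on $[-\ell_q,\ell_q]$ within total variation distance $1/q$ of the marginal of $\nu_q$.

Group $q$ consists of $K_q$ delays. Their moduli are chosen so large that their boundaries have total density at most $2^{-q-4}/(\ell_q+K_q)$.

**The stationary law.** Feed a stream of law $\nu_t$ into the rounds which follow group $t$. We call the resulting shift-invariant law, on the sites downstream of that group, the *$t$-th system*. Let $\mathbf P$ be a subsequential weak limit of these systems, coins included, as $t\to\infty$. The block maps are local, so $\mathbf P$ is regular.

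### 5.2. Stability of the signal

**Proposition 1.** *Under $\mathbf P$, the signal is stable.*

*Proof.* We first show that, for every $q$,
$$\mathbf E\,\big\|\mathbf P\big(U^q_{[-\ell_q,\ell_q]}\in\cdot\mid U^{q+1}\big)-\nu_q\big\|\le5/q, \tag{5.1}$$
where $\nu_q$ is restricted to the same window. The norm is a fixed local function of $U^{q+1}$. It is therefore enough to prove (5.1) in the $t$-th system for $t>q$.

Let $\hat U$ be the stream which would leave group $q$ if all the coins of its delays were zero. Those coins are independent of $(\omega,U^{q+1},\hat U)$. The marks of $\hat U$ are distributed as under $\nu_q$.

Call a frame of $\hat U$ *good* if both of the following hold.

- No boundary of a group numbered $q$ or higher lies within $\ell_q+K_q$ frames of it.
- The rigid stream with the same marks is not exceptional when seen from any of the $\Lambda$ positions in this frame.

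Each frame is good with probability at least $1-2/q$. All frames have length within $3$ of $\Lambda$. By shift invariance, index $0$ lies in a good frame with probability at least $1-4/q$.

On that event, $U^q$ agrees on the window with a non-exceptional rigid stream, shifted by three times the sum of $K_q$ independent coins. This proves (5.1).

Now let $A$ depend only on the sites $|v|\le q$. The event $\{X_0\in A\}$ is determined by $U^{q+1}$ and by finitely many coins used further downstream. For large $n$, these coins are independent of $\sigma(U^{q+1})\vee\mathcal F^X_{-n}$. By (5.1), $\mathbf P(X_0\in A\mid X_{-n})$ is then within $5/q$ of a constant in $L^1$. It is therefore within $10/q$ of $\mathbf P(X_0\in A)$.

Letting $q\to\infty$ gives (1.1) for cylinder sets. Approximation gives it for all measurable sets. ∎

### 5.3. Instability of the filter

**Proposition 2.** *If $S^v$ is the stream entering a stage, then*
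$$h(Z\mid S^v)\le\frac1{8(\Lambda-3)}. \tag{5.2}$$
*For all sufficiently small $\varepsilon$,*
$$h(Z\mid\tilde S^1,\tilde S^2,\dots)\ge\frac7{8(\Lambda+3)}. \tag{5.3}$$

*Proof.* For (5.2), let $S^v$ enter stage $J$. The window $Z_{[1,T]}$ is covered by at most $T/(\Lambda-3)+O(1)$ frames. Given $S^v$ on a slightly larger window, we can specify $Z_{[1,T]}$ by three items:

- the address $\omega$ modulo $N_J$ and modulo the finitely many moduli used downstream, which takes $O(1)$ bits;
- the coins of the downstream delays, which take at most $1/16$ bit per frame, plus $O(1)$;
- the final data, which by Theorem 1(1) take at most $1/16$ bit per frame, plus $O(1)$.

The final tapes are shifts of those in $S^v$. The $O(1)$ terms depend only on $v$, so this count holds in every system and also under $\mathbf P$. This proves (5.2).

For (5.3), by martingale convergence and upper semicontinuity, it suffices to bound $h(Z\mid\tilde S^1,\dots,\tilde S^v)$ from below in the $t$-th system, for each fixed $v$ and all large $t$. Choose $J$ so that stages $J,\dots,0$ occupy all the sites $1,\dots,v$. Take $t$ so large that the system contains these stages.

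Let the *skeleton* consist of $\omega$, the initial position of the frames, and all the coins attached to particles except those which RAND writes into data bits. Given the skeleton, the level-$J$ cells follow independent, uniformly distributed trajectories of stages $J,\dots,0$.

The skeleton also determines all the $d_n$. By Theorem 2, there is thus a constant $\kappa$, the same for all rounds, with the following two properties given the skeleton.

- Each symbol $S^u_i$ produced in round $r$ is a function of the data in at most $\kappa$ specified cells, just before and just after instruction $r$.
- Each cell is specified for at most $\kappa$ symbols in each round.

Declare a location of instruction $r$ to be a fault if one of its cells is specified for a revealed symbol of round $r$. Each location is a fault with probability at most $2\kappa\varepsilon$. Any finite set $\mathcal S$ of locations contains at least $|\mathcal S|/(2\kappa^2)$ locations whose sets of symbols are disjoint. So the faults are $(2\kappa\varepsilon)^{1/(2\kappa^2)}$-sparse. For small $\varepsilon$ they are $2^{-70}$-sparse.

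Condition on the skeleton, on the erasure pattern, and on the data at all faults. This information determines $\tilde S^1,\dots,\tilde S^v$. Given it, the final data of the level-$J$ cells are independent, and each is uniform on a coset of its space $W$ from Theorem 1(2).

Given the skeleton, $Z_{[1,T]}$ determines the final data of a collection of complete level-$J$ cells. These comprise at least $T/(\Lambda+3)-O(1)$ frames. By Theorem 1(2),
$$H(Z_{[1,T]}\mid\tilde S^1,\dots,\tilde S^v)\ge\frac78\Big(\frac T{\Lambda+3}-O(1)\Big).$$
Dividing by $T$ and letting $T\to\infty$ proves (5.3). ∎

For small $\varepsilon=1-2p$, the bounds (5.2) and (5.3) imply (2.1). This completes the proof of Theorem 3.

**Remark 1.** The pulse train $4^\infty$ passes unchanged, up to a shift, through each of the strings $\mathsf P$, $\mathsf P'$, $\mathsf S_k$ and $\mathsf Q_m$. It therefore gives a second invariant measure. The next section removes such measures, at the price of a larger range.

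## 6. A counterexample with a unique invariant measure

**Theorem 4.** *There are a local model of finite range, a probability measure $\lambda$ and a number $p_0<\frac12$ with the following properties. For every cylinder set $A$,*
$$\sup_x\big|\mathbf P(X_k\in A\mid X_0=x)-\lambda(A)\big|\to0 .$$
*In particular, $\lambda$ is the only invariant measure and the stationary signal is stable. For every $p\in(p_0,\frac12)$, the filter is not stable.*

*Proof.* With finite range, a fixed number of consecutive bits can serve as one site with a larger alphabet. Let each such site store the last three symbols of its stream. Then $S^v_i$ can be any function of $S^{v+1}_{[i-2,i]}$ and of independent random bits, provided that each random bit feeds only one output bit.

No frames are needed now. One symbol holds one cell, and a bounded number of sites execute one round of $\Pi$. Let $Z$ be the sequence of final data bits, which the sites $v\le0$ pass on. Lemma 1 holds with the same proof.

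**Interventions.** We add a fixed number of work bits to each cell. While $\Pi$ runs, these bits can compute any block function of a copy of the tapes and of two i.i.d. sequences of bits. To do so, shift the arguments back and forth past an accumulator and evaluate a disjunctive normal form. This may take many rounds, but it never touches the data. The work bits are overwritten at the start of the computation and cleared at its end.

We use such computations, one after another, to prepare three kinds of *intervention*. Each intervention has a parameter $\delta$. Cells are independently declared *seeds* with probability $\delta$. A cell is *governed* by the nearest seed $s$ on its left, provided that $s$ is within distance $M=\lceil\delta^{-2}\rceil$. Ungoverned cells are left alone.

- *Repair.* The tapes are copied between two stages, and the result is applied between two later stages. Suppose that the tapes on $[s,s+M]$ do not belong to any address. Then each cell $n$ governed by $s$ receives the tape bits of the address $n-s$.
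- *Shift.* Each seed draws a coin. If it is one, every cell governed by that seed takes over the data and tape bits of its right neighbour.
- *Pad.* Each seed draws a fixed number of coins. Their periodic repetition is added to the data of the cells it governs.

As $\delta\to0$, any given window is governed by a single seed with probability tending to one.

Let $\nu$ be the law of a stream between two stages which has a Haar address, coins as data, and cleared work bits. Suppose we are given a window and a tolerance. There is then a *group* of interventions, ending between two stages, whose output on the window is within that tolerance of $\nu$ in total variation, *whatever its input*.

The group consists of a repair, then $K$ shifts, then a pad whose period exceeds the length of the window. We choose the parameters $\delta$ starting from the downstream end. Each is taken so small that one seed is likely to govern all the cells on which the output window depends.

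In that case the repair produces the tapes of some address. The shifts add a Binomial$(K,\frac12)$ variable to this address, and the pad makes the data independent and uniform. The tapes on the window depend only on the address modulo $N_h$, apart from a fraction $O(1/N_h)$ of the residues. So it suffices to take first $h$ and then $K$ large.

We place groups $q=1,2,\dots$ successively further upstream. Let $S^{v_q}$ be the stream leaving group $q$. The *$q$-th system* is now the one in which $S^{v_q}$ has law $\nu$.

**Entropy in the $q$-th system.** A shift alters the relative positions of cells only at the ends of governed intervals. These ends have density at most $2\delta$. Call a cell at a given round *damaged* if such an end lies in its domain of dependence.

Everything downstream of an intervention is fixed before its parameter is chosen. So, for any given $\eta>0$, we can make each of the following less than $\eta$, in total over all interventions:

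- the expected number of damaged pairs (cell, round) per unit length;
- the entropy rate of the seeds, together with the coins they draw.

Couple the $q$-th system to a run of $\Pi$ without interventions, as follows. Label the cells by their initial indices, and let each shift move the labels along with the contents. In each round the undamaged cells have distinct labels. Give each of them the RAND coin which its label has in the unperturbed run.

An undamaged cell has the same tape bits as its label, since repairs do not alter correct tapes. Its data bit is that of its label plus a function of $\omega$, the seeds and their coins, since the gates are linear.

Include $\omega$ and all the randomness of the work bits in the skeleton. Given the skeleton, revealed bits of undamaged cells amount to a sparse set of faults in the unperturbed run. The damaged cells carry $O(\eta)$ bits per unit length. The argument of Proposition 2 then gives, for small $\varepsilon$ and $\eta$ and all $v<v_q$,
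$$h(Z\mid\tilde S^1,\dots,\tilde S^v)\ge\tfrac78-O(\eta)\ge\tfrac34. \tag{6.1}$$

Conversely, $Z$ is determined by the unperturbed final data, $\omega$, the seeds with their coins, and the damaged final bits. So Theorem 1(1) gives
$$h(Z\mid S^{v_q})\le\tfrac1{16}+O(\eta)\le\tfrac18. \tag{6.2}$$

**Conclusion.** The $q$-th system does not involve group $q$. So we may choose the window and tolerance of that group after (6.2) is known.

Choose $T_q$ such that $H(Z_0\mid Z_{[-T_q,-1]},S^{v_q}_{[-T_q,T_q]})\le3/16$ in the $q$-th system. Take the window large enough to determine these variables and $(X_0^v)_{|v|\le q}$, given the downstream randomness. Take the tolerance to be less than $1/q$, and so small that this entropy stays below $1/4$.

For large $k$ and any initial condition, $(X^v_k)_{|v|\le q}$ is obtained from a finite piece of the input to group $q$, using random bits independent of that input. Its law is therefore within $1/q$ of its law in the $q$-th system. This gives uniform convergence to a measure $\lambda$. It also shows that the stationary process is the weak limit of the $q$-th systems.

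By upper semicontinuity, (6.1) holds in the limit. By the choice of tolerances, $h(Z\mid S^{v_q})\le1/4$ in the limit, for every $q$. Hence (2.1) holds for small $\varepsilon$, and Lemma 1 completes the proof. ∎

## 7. Discussion

### 7.1. Consequences for perfect sampling

In both models (1.2) fails for a cylinder set, so the signal is not conditionally ergodic. No backward coupling of the conditional transition kernels can coalesce almost surely on every finite window. If it did, the conditional law of the window would become independent of $X_{-n}$, which is (1.2).

In the model of Theorem 4 this happens although the signal is ergodic from every initial condition, the local observation densities are positive, and every bit is observed directly. Whiteley and Lee's finite-state conclusion therefore does not extend to local models under these hypotheses.

### 7.2. Outlook

We have not shown that range one and uniqueness of the invariant measure can hold in the same counterexample. This would require binary nearest-neighbour rules which turn an arbitrary stream into frames while the program $\Pi$ is running.

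The examples also have three special features. The noise level is very close to $\frac12$. Most local transition probabilities are $0$ or $1$. The rules vary from site to site, so the examples say nothing about translation-invariant models.

They do show that ergodicity of the signal and absence of symmetry in the observations cannot by themselves give filter stability, even in one spatial dimension.
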